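\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\EE}{\mathbb E}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\tU}{\widetilde U}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Cov}{\operatorname{Cov}}

\title[Compound Poisson processes on Young towers]{Compound Poisson processes for arbitrary null sets on Young towers with integrable return time}
\author{Claude}
\date{Autonomous unpublished manuscript}

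\begin{document}

\begin{abstract}
We study the visits to sets of small measure for maps, invertible or not, modeled by a Young tower whose return time is merely integrable. Under one condition on the boundary of the sets, every limit of the rare event point process is a compound Poisson process. We give necessary and sufficient conditions for convergence, and for the limit to have the parameters predicted by the short return probabilities. No rate of mixing and no summability of the cluster probabilities is needed. For smooth measures and exponentially contracting towers, the $r$-neighborhoods of an arbitrary compact set satisfy the boundary condition as soon as their measure is $o(1/|\log r|)$, and this threshold is sharp. The results apply to every ergodic hyperbolic SRB measure of a $C^{1+\alpha}$ diffeomorphism. For these measures, and for equilibrium states of positive entropy on surfaces, we deduce the Poisson law for balls around almost every point.
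\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

An observable $\varphi$ exceeds a high threshold $u$ along an orbit exactly when the orbit visits the small set $\{\varphi>u\}$. Extreme value theory and entry time statistics therefore describe the same object. When the sets shrink to a point and the system is sufficiently hyperbolic, the visits are asymptotically Poisson at typical points~\cite{Pi}. At periodic points they come in clusters, and the limit is compound Poisson~\cite{FFT}.

For balls in non-uniformly hyperbolic systems, Chazottes and Collet~\cite{CC} proved the Poisson law on Young towers with exponential tails and one-dimensional unstable manifolds. P\`ene and Saussol~\cite{PS} allowed polynomial tails, assuming a relation between the contraction rate and the dimension, and a bound on the measure of thin coronas. Bunimovich and Su~\cite{BuSu} verified such a bound and obtained rates of convergence, for aperiodic towers with polynomial tails and additional geometric structure. Inducing has been used to treat slowly mixing maps~\cite{Zw,BTF}, interval maps with a positive exponent~\cite{BrT}, and cylinders around points of countable Markov shifts~\cite{BT}.

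Less is known when the sets shrink to a general null set. Haydn and Vaienti~\cite{HV} expressed the parameters of the limit through the probabilities $\hat\alpha_\ell$ of returning $\ell-1$ times within a bounded time. Gallo, Haydn and Vaienti~\cite{GHV} treated unions of cylinders for $\psi$-mixing or summably $\phi$-mixing measures, under two further summability conditions. For Young towers, the most general result known to us is due to Yang~\cite{Y}. Apart from the case of sets in the base of a first return tower, it assumes:
\begin{enumerate}
\item decay of correlations at the rate $o(1/k)$;
\item two conditions on the boundary of the sets;
\item a summable polynomial bound on the part of the sets that is affected by long excursions;
\item for invertible maps, a uniform bound on the conditional measures of the sets along unstable disks;
\item $\sum_\ell\ell\hat\alpha_\ell<\infty$.
\end{enumerate}
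The conclusion concerns the number of visits in one time interval. Convergence of the whole process is left open there.

In this paper we show that the compound Poisson property needs none of (1), (3), (4), (5), and only a weak form of (2). It holds for the whole process, on every tower with integrable return time (Theorem~\ref{m.A}). The right parameters are computed on a window that is a small multiple of the mean return time. We characterize when they agree with the $\hat\alpha_\ell$, and we verify the criterion under hypotheses weaker than those of~\cite{Y} (Theorem~\ref{m.B}). The agreement can fail even for two line segments under a toral automorphism.

Some hypothesis on the sets is unavoidable~\cite{La}. For neighborhoods of compact sets we find the sharp one in terms of their measure (Theorem~\ref{m.C}). Finally, since no tail estimate is required, the theory applies to all hyperbolic SRB measures of diffeomorphisms. For them we prove the Poisson law at almost every point, with no assumption on mixing, dimension or coronas (Theorem~\ref{m.D}).

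The proof of Theorem~\ref{m.A} combines three known ideas. Visits are counted one excursion at a time, as in the pull-back and shadow set arguments of~\cite{BuSu,BTF}. The counts are grouped in blocks, following Hsing, H\"usler and Leadbetter~\cite{HHL}; that any rate of strong mixing suffices for hitting times was observed by Abadi and Saussol~\cite{AS}. The parameters are then read off from the relation between entry and return times~\cite{HLV,CK}. Running the block argument in the time of the induced map is what makes the tail of the tower irrelevant. We obtain no rates of convergence, and we do not claim that the parameters converge for every sequence of sets.

\section{Statement of results}\label{s.2}

Let $f$ be a measurable map of a metric space $M$ that preserves a Borel probability measure $\mu$. Let $\{U_n\}$ be Borel sets with $0<\mu(U_n)\to0$; they need not be open or nested. The \emph{rare event process} is the point process on $[0,\infty)$ given, for $x$ distributed according to $\mu$, by
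$$
N_n(J)=\#\{i\ge0: f^i(x)\in U_n,\ i\mu(U_n)\in J\}.
$$
For a summable sequence $c=(c_k)_{k\ge1}$ of non-negative numbers, the \emph{compound Poisson process} $\Pi_c$ is $\sum_k kP_k$, where the $P_k$ are independent Poisson processes with intensities $c_k$. It has independent increments, and
\begin{equation}\label{e.gf}
\EE\, z^{\Pi_c[s,t)}=\exp\Big(-(t-s)\sum_kc_k(1-z^k)\Big),\qquad 0\le z\le1.
\end{equation}
We allow $c=0$. Convergence of point processes means joint convergence in law of the counts in finitely many intervals $[s,t)$. For these limits it is equivalent to convergence in law in the vague topology~\cite[Chapter 4]{Ka}.

Write $\mu_U=\mu(\,\cdot\,|U)$, let $\tau_U^\ell$ be the $\ell$th positive time at which the orbit is in $U$, and put $\tau_U=\tau_U^1$, $\tau_U^0=0$. The parameters used in~\cite{HV,Y,GHV} are
$$
\hat\alpha_\ell=\lim_{K\to\infty}\lim_{n\to\infty}\mu_{U_n}\big(\tau^{\ell-1}_{U_n}\le K\big),\qquad \alpha_\ell=\hat\alpha_\ell-\hat\alpha_{\ell+1}.
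$$
We will also use
$$
\beta_\ell=\lim_{\eps\to0}\lim_{n\to\infty}\mu_{U_n}\big(\tau^{\ell-1}_{U_n}\le \eps/\mu(U_n)\big).
$$
We say that $\beta_\ell$ exists if the upper and the lower limit in $n$ lead to the same value as $\eps\to0$.

Next we describe the towers. Let $I$ be a countable set, $\sigma$ the shift on $Y=I^\ZZ$, and $\cF_a^b$ the $\sigma$-algebra generated by the coordinates $y_a,\dots,y_b$. Let $\nu$ be a $\sigma$-invariant probability measure such that
\begin{enumerate}[label=(Y\arabic*)]
\item $\chi(k):=\sup\{|\nu(A\cap B)-\nu(A)\nu(B)|:A\in\cF_{-\infty}^{-1},\,B\in\cF_k^\infty\}\to0$;
\item $\nu(A\cap B)\le C_0\,\nu(A)\nu(B)$ for all $A\in\cF_{-\infty}^{-1}$ and $B\in\cF_0^\infty$.
\end{enumerate}
Let $R:Y\to\NN$ be a function of $y_0$ with $\bar R=\int R\,d\nu<\infty$. The tower is $\Omega=\{(y,j):0\le j<R(y)\}$. Its map $F$ sends $(y,j)$ to $(y,j+1)$ if $j+1<R(y)$, and to $(\sigma y,0)$ otherwise. It preserves the probability measure $m=\bar R^{-1}\nu\times(\text{counting})$. A \emph{$k$-cell} is a subset of $\Omega$ obtained by fixing the level $j$ and the symbols $y_{-k},\dots,y_k$.

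\begin{definition}
A \emph{Young model} for $(M,f,\mu)$ is such a tower together with a measurable map $\pi:\Omega\to M$, defined on an invariant set of full measure, with $\pi\circ F=f\circ\pi$ and $\pi_*m=\mu$. We denote by $\delta_k$ the supremum of the diameters of the images of the $k$-cells. The model is \emph{exponential} if $\delta_k=O(\theta^k)$ for some $\theta<1$.
\end{definition}

The word `exponential' refers to the contraction per return, and says nothing about the tail of $R$. The usual Young towers are Young models (Section~\ref{ss.towers}). We do not assume that $R$ is aperiodic or that it is a first return time.

For $U\subset M$ put $\tU=\pi^{-1}U$ and $U[r]=\{x:d(x,U)\le r\}$. Let $\tU^k$ be the union of the $k$-cells that meet $\tU$. Then
\begin{equation}\label{e.hull}
\tU\subset\tU^k,\qquad m(\tU^k)\le\mu(U[\delta_k]).
\end{equation}

\begin{assumption}\label{a.1}
There are integers $\kappa_n$ with $\kappa_n\mu(U_n)\to0$, and unions $V_n$ of $\kappa_n$-cells, such that $m(\tU_n\triangle V_n)=o(\mu(U_n))$.
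\end{assumption}

By~\eqref{e.hull}, this holds whenever
\begin{equation}\label{e.geo}
\kappa_n\mu(U_n)\to0\qquad\text{and}\qquad \mu(U_n[\delta_{\kappa_n}])/\mu(U_n)\to1 .
\end{equation}
In an exponential model it is thus enough to control a boundary layer of width $\exp(-o(1/\mu(U_n)))$.

\begin{main}\label{m.A}
Suppose that $(M,f,\mu)$ has a Young model and that Assumption~\ref{a.1} holds.
\begin{enumerate}
\item Every subsequence of $\{N_n\}$ has a further subsequence that converges to a compound Poisson process $\Pi_c$ with $\sum_kkc_k\le1$.
\item The following are equivalent:
\begin{enumerate}
\item $N_n$ converges;
\item $N_n[0,t)$ converges in law for one $t>0$;
\item $\beta_\ell$ exists for every $\ell$.
\end{enumerate}
In this case the limit is $\Pi_c$ with $c_\ell=\beta_\ell-2\beta_{\ell+1}+\beta_{\ell+2}$.
\item If every $\hat\alpha_\ell$ exists, the following are equivalent:
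\begin{enumerate}
\item $N_n$ converges to $\Pi_c$ with $c_\ell=\alpha_\ell-\alpha_{\ell+1}$;
\item $\mu(N_n[0,t)=0)\to e^{-\alpha_1t}$ for one $t>0$;
\item there are no intermediate returns, that is,
\begin{equation}\label{e.NI}
\lim_{K\to\infty}\lim_{\eps\to0}\limsup_{n\to\infty}\mu_{U_n}\big(K<\tau_{U_n}\le\eps/\mu(U_n)\big)=0.
\end{equation}
\end{enumerate}
\end{enumerate}
\end{main}

The proof does not use (Y2). Part (3) says that the extreme value law at a single value of $t$ already forces the limit theorem for the whole process.

To verify~\eqref{e.NI} we compare the measure of $\tU_n$ given the past with its total measure. Put
$$
D_n(y,j)=\frac1{\mu(U_n)}\,\nu\big(\{y':(y',j)\in\tU_n\}\,\big|\,\cF_{-\infty}^{-1}\big)(y).
$$

\begin{assumption}\label{a.2}
The level and $D_n$ are tight on $\tU_n$:
$$
\lim_{H\to\infty}\limsup_{n\to\infty}\,m_{\tU_n}\big\{(y,j):j\ge H\text{ or }D_n(y,j)>H\big\}=0 .
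$$
\end{assumption}

\begin{assumption}\label{a.3}
With $\kappa_n$ as in Assumption~\ref{a.1},
$\ \lim_{L\to\infty}\limsup_{n\to\infty}\sum_{k=L}^{2\kappa_n}m(\tU_n^k)=0$.
\end{assumption}

\begin{main}\label{m.B}
In a Young model, Assumptions~\ref{a.1}, \ref{a.2} and~\ref{a.3} imply~\eqref{e.NI}.
\end{main}

The next corollary is the form closest to the main theorems of~\cite{Y}.

\begin{corollary}\label{c.1}
Suppose that $\delta_k=O(k^{-a})$, and that $\mu(U_n[r]\setminus U_n)\le Cr^b$ for all $n$ and $r>0$, where $a,b>0$ and $ab>1$. If Assumption~\ref{a.2} holds and the $\hat\alpha_\ell$ exist, then $N_n$ converges to $\Pi_c$ with $c_\ell=\alpha_\ell-\alpha_{\ell+1}$.

In particular, let $U_n=\{\varphi>u_n\}$ and $w_n\mu(U_n)\to t$. Then the number of exceedances $\#\{0\le i<w_n:\varphi\circ f^i>u_n\}$ converges in law to $\Pi_c[0,t)$, and
$$
\mu\Big(\max_{0\le i<w_n}\varphi\circ f^i\le u_n\Big)\to e^{-\alpha_1t}.
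$$
\end{corollary}

\begin{remark}
The condition $ab>1$ replaces $ab>2$ in the invertible case of~\cite{Y}. The rate of mixing, the condition $\sum\ell\hat\alpha_\ell<\infty$ and the other boundary condition of that paper are dropped. Its Assumption~3 bounds by $Ck^{-p}$, $p>1$, the proportion of $\tU_n$ in columns taller than $k$, and its Assumption~4 bounds $D_n$ on the low levels. Together they imply our Assumption~\ref{a.2}, which has no rate. For non-invertible towers $D_n$ is always bounded (Section~\ref{ss.towers}), so Assumption~\ref{a.2} is trivial for sets in the base of a first return tower. It cannot be omitted in general; see Section~\ref{ss.cat}.
\end{remark}

We turn to the neighborhoods $B_r(\Lambda)=\{x:d(x,\Lambda)<r\}$ of a compact set, on which we impose no regularity.

\begin{main}\label{m.C}
Let $M$ be a closed Riemannian manifold. Suppose that $(M,f,\mu)$ has an exponential Young model, and that $\mu$ has a density in $L^q(\vol)$ for some $q>1$. Let $\Lambda$ be a compact set such that, for some $a>0$ and as $r\to0$,
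$$
r^a\le\mu(B_r(\Lambda))=o(1/|\log r|).
$$
Then $U_n=B_{r_n}(\Lambda)$ satisfies Assumption~\ref{a.1} for every sequence $r_n\to0$. If $\int_0^1\mu(B_r(\Lambda))\,dr/r<\infty$, it also satisfies Assumption~\ref{a.3}.

The upper bound is sharp. For the doubling map with Lebesgue measure and any $\eta>0$, there is a countable compact set $\Lambda$ with $\mu(B_r(\Lambda))\le\eta/|\log r|$ for small $r$, and there are $r_n\to0$ and $t>0$, such that $N_n[0,t)$ converges to a law that is not compound Poisson.
\end{main}

Our last theorem has no tower among its hypotheses. A measure is \emph{hyperbolic} if it has no zero Lyapunov exponent. It is \emph{SRB} if its conditional measures on unstable manifolds are absolutely continuous.

\begin{main}\label{m.D}
Let $f$ be a $C^{1+\alpha}$ diffeomorphism of a closed Riemannian manifold $M$. Let $\mu$ be an ergodic hyperbolic measure of positive entropy that is either an SRB measure or an equilibrium state of a H\"older potential.
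\begin{enumerate}
\item $(M,f,\mu)$ has an exponential Young model, so Theorems~\ref{m.A} and~\ref{m.B} apply.
\item For $\mu$-almost every $x$, the rare event process of $U_n=B(x,r_n)$ converges to the Poisson process of intensity one for every sequence $r_n\to0$ such that
\begin{equation}\label{e.corona}
\mu\big(\overline B(x,r_n+r_n^2)\big)\big/\mu\big(B(x,r_n)\big)\to1 .
\end{equation}
\item If $\mu$ is SRB, or if $\dim M=2$, then for $\mu$-almost every $x$ condition~\eqref{e.corona} holds for every sequence $r_n\to0$.
\end{enumerate}
\end{main}

Part (1) follows from known coding theorems; see~\cite{CLP} for a geometric construction of towers on surfaces. The new content is in (2) and (3). We do not know whether (3) holds for all equilibrium states in higher dimension.

Section~\ref{s.3} contains the preliminaries on return times and towers. Theorems~\ref{m.A}, \ref{m.B}, \ref{m.C} and~\ref{m.D} are proved in Sections~\ref{s.4}, \ref{s.5}, \ref{s.6} and~\ref{s.7}, respectively. The example with intermediate returns closes the paper.

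\section{Preliminaries}\label{s.3}

We often drop the index $n$ and write $p=\mu(U)$.

\subsection{Return and entry times}

The following lemma holds in every measure preserving system. It is a form of the relation found in~\cite{HLV,CK}.

\begin{lemma}\label{l.palm}
Suppose that $N_n$ converges to $\Pi_c$, where $\sum_kkc_k\le1$, and put $b_\ell=\sum_k\min(k,\ell)\,c_k$. Then for all $\ell\ge1$ and $\eps>0$, the probabilities
$$
G_{n,\ell}(\eps)=\mu_{U_n}\big(\tau^\ell_{U_n}>\eps/\mu(U_n)\big)
$$
converge as $n\to\infty$ to a number in $[b_\ell-\eps,b_\ell]$.
\end{lemma}

\begin{proof}
Let $W_i$ be the number of visits to $U$ at the times $0,\dots,i-1$. Since $W_{i+1}=1_U+W_i\circ f$, invariance gives
$$
\EE\min(W_{i+1},\ell)-\EE\min(W_i,\ell)=\mu\big(U\cap\{W_i\circ f<\ell\}\big)=p\,\mu_U(\tau_U^\ell>i).
$$
Summing over $0\le i<t/p$, we get
$$
\EE\min(N_n[0,t),\ell)=\int_0^{p\lceil t/p\rceil}G_{n,\ell}(s)\,ds .
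$$
Hence $\int_0^tG_{n,\ell}\to\Phi(t):=\EE\min(Z_t,\ell)$, where $Z_t=\Pi_c[0,t)$. The process $Z_t$ jumps by $k$ at rate $c_k$, so $\Phi$ is differentiable and
$$
\Phi'(t)=\sum_kc_k\,\EE\min\big(k,(\ell-Z_t)^+\big).
$$
Each $G_{n,\ell}$ is monotone, so convergence of the integrals implies $G_{n,\ell}(t)\to\Phi'(t)$ for $t>0$. Finally $Z_t=0$ with probability at least $1-t$, and $b_\ell\le1$. Therefore $b_\ell-t\le\Phi'(t)\le b_\ell$.
\end{proof}

With $b_0=0$ we have $b_\ell-b_{\ell-1}=\sum_{k\ge\ell}c_k$. The $b_\ell$ thus determine $c$:
\begin{equation}\label{e.cb}
c_\ell=2b_\ell-b_{\ell-1}-b_{\ell+1}.
\end{equation}

\subsection{Young towers}\label{ss.towers}

A \emph{full-branch Gibbs--Markov map} is a probability preserving map with a countable generating partition, each element of which is mapped bijectively onto the whole space, and whose log-Jacobian varies by at most $C\theta^k$ on every cylinder of length $k\ge1$. Such a map has bounded distortion and is exponentially $\psi$-mixing~\cite{AD}. So the law $\nu$ of its two-sided itineraries satisfies (Y1) and (Y2).

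\subsubsection{The non-invertible case}
In the setting of~\cite{Yo99,Y}, the induced map $T=f^R$ is a uniformly expanding full-branch Gibbs--Markov map, and $d(f^jx,f^jx')\le Cd(Tx,Tx')$ on each branch for $j<R$. Put $\pi(y,j)=f^j(x)$, where $x$ has itinerary $y_0y_1\ldots$. This is an exponential Young model. The set $\{y:(y,j)\in\tU\}$ belongs to $\cF_0^\infty$ and has measure at most $\bar Rp$. Hence (Y2) gives $D_n\le C_0\bar R$.

\subsubsection{The invertible case}
In the setting of~\cite{Yo98,AA,PS}, the quotient of $f^R$ by the stable disks is a full-branch Gibbs--Markov map. The future of $y$ selects a stable disk and its past selects an unstable disk. If $x$ is their intersection, put $\pi(y,j)=f^j(x)$. When stable disks contract forward, and unstable disks backward, at the rate $Ck^{-a}$, we have $\delta_k=O(k^{-a})$; see~\cite[Lemma 3.1]{AA}. Conditioning on $\cF_{-\infty}^{-1}$ corresponds to conditioning on an unstable disk.

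\subsubsection{Counting along excursions}
For $E\subset\Omega$ let $g_E(y)=\#\{j:(y,j)\in E\}$. Then
$$
\int g_E\,d\nu=\bar R\,m(E),\qquad |g_E-g_{E'}|\le g_{E\triangle E'} .
$$
If $E$ is a union of $k$-cells, then $g_E$ is $\cF_{-k}^k$-measurable. We write $S_i=\sum_{l=0}^{i-1}R\circ\sigma^l$. By (Y1) the measure $\nu$ is ergodic, so $S_i/i\to\bar R$ almost everywhere. Under $m$, the coordinate $y$ has the law $\nu_R=\bar R^{-1}R\,\nu$, which is absolutely continuous with respect to $\nu$.

\section{Proof of Theorem~\ref{m.A}}\label{s.4}

Since $\pi$ is a factor map, we may regard $N_n$ as the process of visits of $F$ to $\tU_n$ on $(\Omega,m)$. Enlarging $\kappa_n$ if necessary, we assume in this section that $\kappa_n\to\infty$. Note that $m(V)/p\to1$.

\subsection{The inducing argument}

For $t>0$ put
$$
X_n(t)=\sum_{0\le i<t/(\bar Rp)}g_{\tU}(\sigma^iy).
$$

\begin{lemma}\label{l.time}
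For every $t>0$ we have $m\big(N_n[0,t)\ne X_n(t)\big)\to0$.
\end{lemma}

\begin{proof}
Fix $0<\eps<t$ and let $i^\pm=\lceil(t\pm\eps)/(\bar Rp)\rceil$. For $i\ge1$, the $i$th excursion of the orbit of $(y,j)$ occupies the times in $[S_i-j,S_{i+1}-j)$ and contains $g_{\tU}(\sigma^iy)$ visits. By the ergodic theorem, the event
$$
S_{i^-}-j\le t/p\le S_{i^+}-j
$$
has $m$-measure tending to one. Suppose that it occurs, and that $g_{\tU}(\sigma^iy)=0$ for $i=0$ and for $i^-\le i<i^+$. Then $N_n[0,t)$ and $X_n(t)$ both equal $\sum_{1\le i<i^-}g_{\tU}(\sigma^iy)$.

The second supposition fails on a set of $y$ whose $\nu$-measure is at most
$$
(1+i^+-i^-)\bar Rp\le2\eps+2\bar Rp .
$$
Let $n\to\infty$ and then $\eps\to0$. As $\nu_R\ll\nu$, the $\nu_R$-measure of this set also tends to zero.
\end{proof}

\subsection{The block argument}

Put $\eta_n=\max\{\kappa p,\chi(2\kappa)\}$ and $L=\lceil\sqrt{\eta_n}/p\rceil$. Then
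\begin{equation}\label{e.L}
Lp\to0,\qquad \kappa/L\to0,\qquad \chi(2\kappa)/(Lp)\to0 .
\end{equation}
Define
$$
B_q=\sum_{i=qL+2\kappa}^{(q+1)L-2\kappa-1}g_V\circ\sigma^i\quad(q\ge0),\qquad Q(t)=\Big\lfloor\frac t{\bar RpL}\Big\rfloor .
$$
Under $\nu$ the $B_q$ are identically distributed, and $B_q$ is $\cF_{qL+\kappa}^{(q+1)L-\kappa-1}$-measurable. By Assumption~\ref{a.1} and~\eqref{e.L},
$$
\int\Big|X_n(t)-\sum_{q<Q(t)}B_q\Big|\,d\nu\le\Big(\frac tp+\bar R\Big)m(\tU\triangle V)+\big(4\kappa Q(t)+L+1\big)\bar R\,m(V)\to0 .
$$
These variables are integer valued and $\nu_R\ll\nu$. Together with Lemma~\ref{l.time}, this yields
\begin{equation}\label{e.blocks}
m\Big(N_n[0,t)\ne\sum_{q<Q(t)}B_q\Big)\to0 .
\end{equation}

Let $c_{n,k}=\nu(B_0=k)/(\bar RpL)$ for $k\ge1$. Then $\sum_kkc_{n,k}\le m(V)/p\to1$. Given any subsequence, pass to a further one along which $c_{n,k}\to c_k$ for every $k$. Fatou's lemma gives $\sum kc_k\le1$. Since $\sum_{k>K}c_{n,k}\le2/K$ for large $n$, we also have
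\begin{equation}\label{e.cnk}
\sum_kc_{n,k}(1-z^k)\to\sum_kc_k(1-z^k),\qquad 0\le z\le1 .
\end{equation}

Fix $0=t_0<t_1<\dots<t_d$ and $z_1,\dots,z_d\in(0,1]$, and write $Q=Q(t_d)$. For $Q(t_{a-1})\le q<Q(t_a)$ put $\xi_q=1-z_a^{B_q}$, and let $P_q=\prod_{q\le q'<Q}(1-\xi_{q'})$, with $P_Q=1$. By~\eqref{e.blocks},
$$
\int\prod_{a=1}^dz_a^{N_n[t_{a-1},t_a)}\,dm=\int P_0\,d\nu_R+o(1).
$$

We first replace $\nu_R$ by $\nu$. Integrating over level sets shows that the bound in (Y1) also holds for the covariance of two functions with values in $[0,1]$. Since $P_0$ is $\cF_\kappa^\infty$-measurable,
$$
|\Cov_\nu(R,P_0)|\le\sum_{i\ge1}|\Cov_\nu(1_{\{R\ge i\}},P_0)|\le\sum_{i\ge1}\min\{\chi(\kappa-1),\nu(R\ge i)\}.
$$
This tends to zero by dominated convergence. So $\int P_0\,d\nu_R=\int P_0\,d\nu+o(1)$.

Now take expectations with respect to $\nu$. The coordinates on which $\xi_q$ and $P_{q+1}$ depend are separated by a gap of length $2\kappa$, so
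$$
\big|\EE P_q-(1-\EE\xi_q)\,\EE P_{q+1}\big|\le\chi(2\kappa).
$$
By induction and~\eqref{e.L},
$$
\Big|\EE P_0-\prod_{q<Q}(1-\EE\xi_q)\Big|\le Q\chi(2\kappa)\to0 .
$$
For $Q(t_{a-1})\le q<Q(t_a)$ we have $\EE\xi_q=\bar RpL\sum_kc_{n,k}(1-z_a^k)$, which tends to zero uniformly in $q$. Moreover $\bar RpL\,Q(t)\to t$. By~\eqref{e.cnk}, the product converges to
$$
\exp\Big(-\sum_{a=1}^d(t_a-t_{a-1})\sum_kc_k(1-z_a^k)\Big).
$$
This is the joint generating function of the increments of $\Pi_c$, and part (1) is proved.

\subsection{Identification of the parameters}

By part (1), $N_n$ converges if and only if all its subsequential limits $\Pi_c$ have the same $c$.

\begin{proof}[Proof of part (2)]
Clearly (a) implies (b). By~\eqref{e.gf}, the law of $\Pi_c[0,t)$ determines $c$, so (b) implies (a). If (a) holds, Lemma~\ref{l.palm} shows that $\beta_{\ell+1}$ exists and equals $1-b_\ell$. Conversely, if the $\beta_\ell$ exist, the same lemma gives $b_\ell=1-\beta_{\ell+1}$ for every subsequential limit. Then~\eqref{e.cb} and $\beta_1=1$ give $c_\ell=\beta_\ell-2\beta_{\ell+1}+\beta_{\ell+2}$.
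\end{proof}

\begin{proof}[Proof of part (3)]
The sequence $\hat\alpha_\ell$ is monotone and bounded, so $\alpha_\ell\to0$ and $\sum_\ell(\alpha_\ell-\alpha_{\ell+1})=\alpha_1$. Hence (a) implies (b).

Assume (b). Every subsequential limit then has $b_1=\sum c_k=\alpha_1$. Lemma~\ref{l.palm} gives $\liminf_nG_{n,1}(\eps)\ge\alpha_1-\eps$. Thus, for large $K$,
$$
\limsup_n\mu_U(K<\tau_U\le\eps/p)\le\lim_n\mu_U(\tau_U>K)-\alpha_1+\eps .
$$
The right side tends to zero as $\eps\to0$ and $K\to\infty$, which is (c).

Assume (c). If $\ell K<\tau^\ell_U\le\eps/p$, one of the first $\ell$ gaps between returns has length in $(K,\eps/p]$. The first return map preserves $\mu_U$. So for large $n$,
$$
\mu_U(\tau_U^\ell\le K)\le\mu_U(\tau_U^\ell\le\eps/p)\le\mu_U(\tau_U^\ell\le\ell K)+\ell\,\mu_U(K<\tau_U\le\eps/p).
$$
Hence $\beta_{\ell+1}$ exists and equals $\hat\alpha_{\ell+1}$, and (a) follows from part (2).
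\end{proof}

\section{Proof of Theorem~\ref{m.B}}\label{s.5}

For $z=(y,j)\in\tU$, let $\tau(z)=\tau_U(\pi z)$ be the first return time to $\tU$. The first return map $F_{\tU}(z)=F^{\tau(z)}(z)$ preserves $m|_{\tU}$. Let $\iota(z)\ge0$ be the number of entries into the base at the times $1,\dots,\tau(z)$. Then $F_{\tU}(z)=(\sigma^{\iota}y,j')$ for some $j'$, and
\begin{equation}\label{e.iota}
\iota\le\tau=S_\iota(y)-j+j'<S_{\iota+1}(y).
\end{equation}
We sort the returns by the value of $\iota$.

\subsection{Returns after many excursions}

\begin{lemma}\label{l.long}
Under Assumption~\ref{a.1}, for every $\eps>0$,
$$
\limsup_n\,m_{\tU}\big(\iota>2\kappa,\ \tau\le\eps/p\big)\le C_0\bar R\,\eps .
$$
\end{lemma}

\begin{proof}
The points $z\in\tU$ with $z\notin V$ or $F_{\tU}(z)\notin V$ have measure at most $2m(\tU\setminus V)=o(p)$. Every other point of the event satisfies $(y,j)\in V$ and $g_V(\sigma^iy)\ge1$ for some $2\kappa<i\le\eps/p$. For such $i$, the function $g_V$ is $\cF_{-\infty}^\kappa$-measurable and $g_V\circ\sigma^i$ is $\cF_{\kappa+1}^\infty$-measurable. By (Y2), these points have measure at most
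$$
\frac1{\bar R}\sum_{2\kappa<i\le\eps/p}\int g_V\cdot g_V\circ\sigma^i\,d\nu\le\frac\eps p\,C_0\bar R\,m(V)^2 .
$$
Divide by $p$ and use $m(V)/p\to1$.
\end{proof}

\subsection{Returns after few excursions}

Fix integers $H$ and $L$. Let $E$ be the set of $(y,j)\in\tU$ with $j<H$ and $D_n(y,j)\le H$. Each $D_n(\cdot,j)$ is $\cF_{-\infty}^{-1}$-measurable, so
\begin{equation}\label{e.cond}
\EE_\nu\big(g_E\,\big|\,\cF_{-\infty}^{-1}\big)=\sum_{j<H}1_{\{D_n(\cdot,j)\le H\}}\,D_n(\cdot,j)\,p\le H^2p .
\end{equation}
By invariance, the points with $F_{\tU}(z)\notin E$ have measure $m(\tU\setminus E)$. It remains to consider the points with $F_{\tU}(z)\in E$.

Suppose first that $\iota(z)=k+1$ with $L\le k<2\kappa$. As in~\cite{Y,GHV}, we replace the initial set by its $k$-cell approximation: $z\in\tU^k$ and $g_E(\sigma^{k+1}y)\ge1$. Since $g_{\tU^k}$ is $\cF_{-\infty}^k$-measurable, \eqref{e.cond} bounds the measure of these points by
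$$
\frac1{\bar R}\int g_{\tU^k}\cdot g_E\circ\sigma^{k+1}\,d\nu\le H^2p\,m(\tU^k).
$$

Suppose next that $\iota(z)\le L$ and $\tau(z)>K$. Here we look backward from the point of return $(y',j')=F_{\tU}(z)$. By~\eqref{e.iota} and $j'<H$, the sequence $y'$ lies in
$$
A=\Big\{\sum_{l=1}^LR\circ\sigma^{-l}>K-H\Big\}\in\cF_{-\infty}^{-1}.
$$
By invariance and~\eqref{e.cond}, these points have measure at most
$$
\frac1{\bar R}\int_Ag_E\,d\nu\le H^2p\,\nu(S_L>K-H).
$$

\subsection{Combining the estimates}

Adding these bounds to Lemma~\ref{l.long}, we obtain
\begin{align*}
\limsup_n\mu_U(K<\tau_U\le\eps/p)\le{}&C_0\bar R\,\eps+H^2\nu(S_L>K-H)\\
&+H^2\limsup_n\sum_{k=L}^{2\kappa}m(\tU^k)+\limsup_nm_{\tU}(\tU\setminus E).
\end{align*}
Let $\eps\to0$, $K\to\infty$, $L\to\infty$ and $H\to\infty$, in this order. The four terms vanish in turn, the last two by Assumptions~\ref{a.3} and~\ref{a.2}. This proves Theorem~\ref{m.B}.

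\subsection{Proof of Corollary~\ref{c.1}}

Choose $s$ with $1/(ab)<s<1$ and put $\kappa=\lceil p^{-s}\rceil$. Then $\kappa p\to0$ and $\mu(U[\delta_\kappa]\setminus U)=O(p^{sab})=o(p)$, which is~\eqref{e.geo}. By~\eqref{e.hull},
$$
\sum_{k=L}^{2\kappa}m(\tU^k)\le2\kappa p+C\sum_{k\ge L}k^{-ab},
$$
so Assumption~\ref{a.3} holds. Now apply Theorem~\ref{m.B} and Theorem~\ref{m.A}(3). The number of exceedances equals $N_n[0,w_np)$, and it differs from $N_n[0,t)$ with probability at most $|w_np-t|+p\to0$. \qed

\section{Proof of Theorem~\ref{m.C}}\label{s.6}

Write $v(r)=\mu(B_r(\Lambda))$.

\subsection{The boundary of a neighborhood}

The next lemma is the usual volume estimate for porous sets, applied to a level set of the distance function.

\begin{lemma}\label{l.porous}
There are $C,\gamma>0$, depending only on $M$, such that for every non-empty compact $\Lambda$ and $0<\eps\le r$, the set $A_\eps=\{x:|d(x,\Lambda)-r|\le\eps\}$ satisfies $\vol(A_\eps)\le C(\eps/r)^\gamma$.
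\end{lemma}

\begin{proof}
Let $5\eps\le r$, and take a maximal $10\eps$-separated subset $\{x_i\}$ of $A_\eps$. Move $x_i$ a distance $4\eps$ along a shortest geodesic to $\Lambda$, and call the new point $x_i'$. Then $r-5\eps\le d(x_i',\Lambda)\le r-3\eps$. The balls $B(x_i',\eps)$ are therefore contained in $A_{6\eps}\setminus A_\eps$, and they are pairwise disjoint. The balls $B(x_i,10\eps)$ cover $A_\eps$ and have comparable volume. Hence $\vol(A_{6\eps})\ge(1+c)\vol(A_\eps)$, with $c=c(M)>0$. Iterating proves the lemma.
\end{proof}

Let $U=B_r(\Lambda)$. Then $U[\eps]\setminus U\subset A_\eps$. By H\"older's inequality,
$$
\mu(U[r^s]\setminus U)\le Cr^{(s-1)\gamma(1-1/q)}.
$$
For $s$ large this is $o(r^a)$, hence $o(v(r))$. As the model is exponential, there is $\kappa=O(|\log r|)$ with $\delta_\kappa\le r^s$, and $\kappa v(r)\to0$ by hypothesis. This is~\eqref{e.geo}.

If $\delta_k<C\theta^k$, then $m(\tU^k)\le v(r+C\theta^k)\le v(2r)+v(2C\theta^k)$. Therefore
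$$
\sum_{k=L}^{2\kappa}m(\tU^k)\le2\kappa\,v(2r)+\sum_{k\ge L}v(2C\theta^k).
$$
The first term tends to zero with $r$. The series converges when $\int_0^1v(r)\,dr/r<\infty$, and Assumption~\ref{a.3} follows.

\subsection{Sharpness}

Let $f$ be the doubling map of the circle. Binary expansion gives an exponential Young model with $R\equiv1$. Fix $0<c<1/2$. For integers $k_n$ with $2^{k_1}\ge1/c$, put
$$
a_n=2^{-k_n},\qquad l_n=\lfloor c/a_n\rfloor,\qquad r_n=a_n2^{-l_n-1},
$$
and choose the $k_n$ inductively so that $a_{n+1}\le r_n^2$. Define
$$
A_n=[a_n,2a_n),\qquad W_n=A_n\setminus\bigcup_{i=1}^{l_n}f^{-i}A_n .
$$
The interval $A_n$ corresponds to the word $0^{k_n-1}1$, which does not overlap itself. Thus $\mu(A_n\cap f^{-i}A_n)\le a_n^2$ for $i\ge1$, and $(1-c)a_n\le\mu(W_n)\le a_n$.

The set $W_n$ is a union of dyadic intervals of length $2r_n$. Let $\Lambda_n$ be the set of their midpoints, and put $\Lambda=\{0\}\cup\bigcup_n\Lambda_n$. This set is countable and compact. We have $\#\Lambda_n\le a_n/(2r_n)$, so
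$$
\#(\Lambda_1\cup\dots\cup\Lambda_{n-1})\le1/r_{n-1}\le r_n^{-1/2}.
$$

Let $r_n\le r<r_{n-1}$. Treating separately the part of $\Lambda$ in $[0,2a_n]$, the set $\Lambda_{n-1}$, and the rest, we find
$$
v(r)\le(2a_n+2r)+a_{n-1}\frac r{r_{n-1}}+2\sqrt r .
$$
Now $a_n|\log r_n|\le c+o(1)$, and $r|\log r|$ is increasing near zero. Hence $\limsup_{r\to0}v(r)|\log r|\le3c$. We choose $c<\eta/3$.

Let $U_n=B_{r_n}(\Lambda)$. It contains $W_n$ up to a finite set, and
$$
\mu(U_n\setminus W_n)\le2\sqrt{r_n}+2a_{n+1}+2r_n=o(a_n).
$$
Take $t=c/2$. With probability tending to one, $N_n[0,t)$ equals the number of visits to $W_n$ before time $t/\mu(U_n)$. For large $n$ this time is at most $l_n$, and the sets $f^{-i}W_n$, $0\le i\le l_n$, are pairwise disjoint. So $N_n[0,t)$ converges to a Bernoulli variable with mean $t$. A compound Poisson variable is either identically zero or unbounded, and the proof is complete. \qed

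\begin{remark}
Here $W_n$ lifts to a union of $(k_n+l_n)$-cells, and $(k_n+l_n)\mu(U_n)\le c+o(1)$. So in Assumption~\ref{a.1} the limit $\kappa_n\mu(U_n)\to0$ cannot be replaced by any positive bound.
\end{remark}

\section{Proof of Theorem~\ref{m.D}}\label{s.7}

\subsection{Construction of the tower}

We use two results on countable Markov shifts. These carry the metric $\exp(-\min\{|i|:x_i\ne x_i'\})$.

\begin{theorem}[Sarig~\cite{Sa13}, Ben Ovadia~\cite{BO}]\label{t.code}
Let $\mu$ be an ergodic hyperbolic measure of positive entropy for a $C^{1+\alpha}$ diffeomorphism $f$ of a closed manifold. There are a two-sided countable Markov shift $\Sigma$ and a H\"older map $\pi:\Sigma\to M$, intertwining the shift and $f$, such that:
\begin{enumerate}[label=(\alph*)]
\item $\mu=\pi_*\hat\mu$ for an ergodic measure $\hat\mu$ on $\Sigma$;
\item $\pi_*$ preserves the entropy of every invariant probability measure on $\Sigma$;
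\item there is an invariant splitting $T_{\pi(x)}M=E^s(x)\oplus E^u(x)$, H\"older in $x\in\Sigma$, such that $Df$ contracts $E^s$ exponentially in forward time and $E^u$ in backward time.
\end{enumerate}
\end{theorem}

\begin{theorem}[Buzzi--Sarig~\cite{BS}; see {\cite[Section 3]{Sa11}}]\label{t.BS}
Let $\hat\mu$ be an equilibrium state of a bounded H\"older potential of finite pressure on a topologically transitive two-sided countable Markov shift. Then its one-sided factor is positive on cylinders, and its log-Jacobian varies by at most $C\theta^k$ on every cylinder of length $k\ge2$, for some $\theta<1$.
\end{theorem}

As $\hat\mu$ is ergodic, we may restrict $\Sigma$ to a transitive component. If $\mu$ is an equilibrium state of $\phi$, then by (b) $\hat\mu$ is an equilibrium state of $\phi\circ\pi$. If $\mu$ is SRB, consider $\hat\phi(x)=-\log|\det Df|_{E^u(x)}|$, which is bounded and H\"older by (c). By (b) and Ruelle's inequality, $h(\eta)+\int\hat\phi\,d\eta\le0$ for every invariant probability measure $\eta$ on $\Sigma$. Equality holds for $\hat\mu$, by the entropy formula for SRB measures~\cite{LS,Br}. In both cases Theorem~\ref{t.BS} applies.

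Fix a state $e$. Let $I$ be the set of words that describe a first return from $e$ to $e$, and let $R$ be the length of the word. The first return map to the cylinder $[e]$ is, up to a null set, the full shift on $I^\ZZ$, and $R$ is integrable by Kac's formula. The induced log-Jacobian is a sum of $R$ terms. By Theorem~\ref{t.BS}, it varies by at most $\sum_{l>k}C\theta^l$ on an induced cylinder of length $k\ge1$. So the one-sided induced map is full-branch Gibbs--Markov, and (Y1), (Y2) hold.

The tower over it is isomorphic to $(\Sigma,\hat\mu)$. Two points of a $k$-cell have the same $\Sigma$-coordinates from $-k$ to $k$. Since $\pi$ is H\"older, $\delta_k$ decays exponentially. This proves part (1).

\subsection{Short returns to balls}

We will use the Lebesgue--Besicovitch differentiation theorem, valid for every finite Borel measure on $M$~\cite[2.8, 2.9]{Fe}. We also use that $\mu$ is exact dimensional~\cite{BPS}: there is a constant $d$, positive because the entropy is positive, with
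\begin{equation}\label{e.dim}
\lim_{r\to0}\frac{\log\mu(B(x,r))}{\log r}=d\qquad\text{for $\mu$-almost every }x .
\end{equation}

The next lemma is known; we follow Saussol~\cite{Sau}.

\begin{lemma}\label{l.rec}
There is $\omega>0$ such that, for almost every $x$ and all sufficiently small $r$, we have $d(f^ix,x)\ge2r$ for $1\le i\le r^{-\omega}$.
\end{lemma}

\begin{proof}
For every $z$ and Lebesgue almost every $s$, we have $\mu\{|d(\cdot,z)-s|\le\eps\}=O(\eps)$, because monotone functions are differentiable almost everywhere. Cover $M$ by finitely many balls $B(z,s)$ with this property, and let $\cP$ be the partition they generate. If the balls are small, $h:=h_\mu(f,\cP)>0$.

By the Borel--Cantelli lemma, for almost every $x$ there is $c>0$ such that $|d(f^ix,z)-s|>ce^{-i}$ for all $i\ge0$ and all these balls. Let $\lambda\ge1$ be a Lipschitz constant of $f$. Then $B(x,c(e\lambda)^{-k})$ lies in the element $\cP_k(x)$ of $\bigvee_{i<k}f^{-i}\cP$ that contains $x$. By the Ornstein--Weiss theorem~\cite{OW}, the first return time of $x$ to $\cP_k(x)$ is $e^{k(h+o(1))}$. Taking the largest $k$ with $2r\le c(e\lambda)^{-k}$ gives the claim with $\omega=h/(2\log(e\lambda))$.
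\end{proof}

\begin{proof}[Proof of part (2)]
Let $E_l$ be the set of points at which the conclusion of Lemma~\ref{l.rec} holds for all $r\le1/l$. Let
$$
T_l=\{(y,j)\in\Omega:S_i(y)\le li\text{ for all }i\ge1\}.
$$
Both sequences increase to sets of full measure. Let $w_l$ be the density of $\pi_*(m|_{\Omega\setminus T_l})$ with respect to $\mu$, so that $w_l\to0$ almost everywhere. Almost every $x$ satisfies~\eqref{e.dim}, is a density point of some $E_{l_0}$, is a Lebesgue point of every $w_l$, and has $w_l(x)\to0$. Fix such an $x$. Density points were used for a similar purpose in~\cite{PS}.

Let $r=r_n$ satisfy~\eqref{e.corona}, and put $U=B(x,r)$. Choose $\kappa=O(|\log r|)$ with $\delta_\kappa\le r^2$. By~\eqref{e.dim} we have $\kappa p\to0$, so~\eqref{e.geo} holds.

Suppose that $z\in\tU\cap T_l$, that $\pi z\in E_{l_0}$, and that $\iota(z)\le2\kappa$. For large $n$, Lemma~\ref{l.rec} and~\eqref{e.iota} would give $r^{-\omega}<\tau(z)\le l(2\kappa+1)$, which is impossible. Therefore
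$$
\limsup_nm_{\tU}(\iota\le2\kappa)\le\lim_n\mu_U(M\setminus E_{l_0})+\lim_nm_{\tU}(\Omega\setminus T_l)=w_l(x).
$$
Letting $l\to\infty$ and adding Lemma~\ref{l.long}, we get $\limsup_n\mu_U(\tau_U\le\eps/p)\le C_0\bar R\eps$. Hence $\beta_\ell=0$ for $\ell\ge2$. By Theorem~\ref{m.A}(2), $N_n$ converges to $\Pi_c$ with $c=(1,0,0,\dots)$.
\end{proof}

\subsection{Coronas}

Let $u=\dim E^u$. The unstable manifolds are of class $C^{1+\gamma}$ for some $\gamma\in(0,1]$~\cite{BP}. Denote by $B^u(y,s)$ the ball in the unstable manifold of $y$, for its intrinsic metric. Let $\mu_y$ be the conditional measures of $\mu$ for a measurable partition subordinate to the unstable manifolds. By Ledrappier and Young~\cite{LY} (see~\cite{Br} for the $C^{1+\alpha}$ case), there is a constant $d^u$ with
$$
\lim_{s\to0}\frac{\log\mu_y(B^u(y,s))}{\log s}=d^u\qquad\text{for almost every }y .
$$
For an SRB measure, $d^u=u$. On a surface, $u=1$ and $d^u$ is the entropy divided by the positive exponent. In both cases $d^u>u-1$, so part (3) follows from the next lemma. The covering count in its proof is similar to the one used for neighborhoods of hyperplanes in~\cite{DFSU}.

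\begin{lemma}\label{l.corona}
If $d^u>u-1$ and $0<b\le\gamma$, then for $\mu$-almost every $x$,
$$
\lim_{r\to0}\mu\big(\overline B(x,r+r^{1+b})\big)\big/\mu\big(B(x,r)\big)=1 .
$$
\end{lemma}

\begin{proof}
Choose $\eta>0$ so small that $\zeta:=\frac b2(d^u-u+1-\eta)-2\eta>0$. Let $M_l$ be the set of $y$ with the following two properties:
\begin{enumerate}[label=(\roman*)]
\item $s^{d^u+\eta}\le\mu_y(B^u(y,s))\le s^{d^u-\eta}$ for all $s\le1/l$;
\item in the exponential chart at $y$, the disk $B^u(y,1/l)$ lies in the graph over $E^u(y)$ of a map with $C^{1+\gamma}$ norm at most $l$.
\end{enumerate}
The union of the $M_l$ has full measure. Fix $l$; constants below may depend on it. For $x\in M$ and small $r$, put
$$
A=\{z\in M_l:r\le d(x,z)\le r+r^{1+b}\},\qquad\rho=r^{1+b/2}.
$$

Let $y\in A$, and work in normal coordinates at $x$, where $d(x,z)=|z|$. Let $P$ be the affine tangent plane to $B^u(y,r)$ at $y$. By (ii), the orthogonal projection $z\mapsto z'$ onto $P$ is $2$-bi-Lipschitz on $B^u(y,r)$ and moves its points by at most $Cr^{1+b}$. Let $o$ be the point of $P$ closest to the origin. For $z\in A\cap B^u(y,r)$,
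$$
|z'-o|^2=|z'|^2-|o|^2=r^2-|o|^2+O(r^{2+b}).
$$
So $|z'-o|$ ranges over a subinterval of $[0,2r]$ of length at most $C\rho$. The corresponding spherical shell in $P$ can be covered by $C(r/\rho)^{u-1}$ balls of radius $\rho$.

Consider the preimage in $B^u(y,r)$ of one of these balls. If it contains a point $z\in A$ of the same partition element as $y$, then it lies in $B^u(z,5\rho)$, and $\mu_z=\mu_y$. Using (i) at $z$ and then at $y$, we obtain
\begin{equation}\label{e.local}
\mu_y\big(A\cap B^u(y,r)\big)\le C(r/\rho)^{u-1}\rho^{d^u-\eta}=Cr^{\zeta+d^u+\eta}\le C'r^\zeta\mu_y\big(B^u(y,r/2)\big).
\end{equation}

In each element of the partition, choose a maximal subset $\{y_i\}$ of $A$ that is $r$-separated in the intrinsic metric. The balls $B^u(y_i,r)$ cover the part of $A$ in that element. The balls $B^u(y_i,r/2)$ are disjoint and lie in $B(x,2r)$. Summing~\eqref{e.local} over $i$ and integrating over the partition gives
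$$
\mu(A)\le C'r^\zeta\mu(B(x,2r)).
$$

Now let $x$ be a density point of $M_l$ that satisfies~\eqref{e.dim}. Then $\mu(B(x,2r))\le r^{-\zeta/2}\mu(B(x,r))$ for small $r$. With $B'=\overline B(x,r+r^{1+b})$,
$$
\mu(B')\le\mu(B(x,r))+\mu(A)+\mu(B'\setminus M_l)\le(1+C'r^{\zeta/2})\,\mu(B(x,r))+o(\mu(B')).
$$
This proves the lemma, and with it Theorem~\ref{m.D}.
\end{proof}

\subsection{An example with intermediate returns}\label{ss.cat}

Let $f$ be the automorphism of the two-torus with matrix $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, and let $\mu$ be the area. Extremes on a single segment were studied for such maps in~\cite{CHN}; we take two segments. In orthonormal coordinates along the eigendirections, $f(x_1,x_2)=(\lambda x_1,\lambda^{-1}x_2)$ with $\lambda>1$. Let $J=[a,b]$, where $0<a<b<\lambda a$ and $b$ is small, and put
$$
\Lambda=(J\times\{0\})\cup(\{0\}\times J),\qquad U=B_r(\Lambda).
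$$
For small $r$ we have $|J|r\le\mu(U)\le5|J|r$. By Theorems~\ref{m.D}(1) and~\ref{m.C}, Assumptions~\ref{a.1} and~\ref{a.3} hold along every sequence $r\to0$.

Fix $i\ge1$. The parallel segments of $\Lambda$ and $f^{-i}\Lambda$ are disjoint, and the perpendicular ones meet in finitely many points. Hence $\mu(U\cap f^{-i}U)=O(r^2)$, and $\hat\alpha_\ell=0$ for all $\ell\ge2$. The short return probabilities predict the Poisson process of intensity one.

Now let $i=O(|\log r|)$ be the least integer with $b\lambda^{-i}<r$. The rectangle $\lambda^{-i}J\times J$ lies in $U$, and so does its image $J\times\lambda^{-i}J$ under $f^i$. Its area is at least $|J|^2r/(\lambda b)$. Thus for all $K$ and $\eps$,
$$
\liminf_{r\to0}\mu_U\big(K<\tau_U\le\eps/\mu(U)\big)\ge\frac{|J|}{5\lambda b}>0 .
$$
By Theorem~\ref{m.A}(3), the predicted limit fails along every sequence $r\to0$, and Assumption~\ref{a.2} fails with it. Every limit process is nevertheless compound Poisson, by Theorem~\ref{m.A}(1).

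\end{document}
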